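\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,tikz-cd,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\op}{\mathcal}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\RM}{\mathbf R}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\OO}{\mathrm O}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\St}{\mathrm V}
\newcommand{\Com}{\mathrm{Com}}
\DeclareMathOperator{\Operad}{Operad}
\DeclareMathOperator{\Bimod}{Bimod}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\cosk}{cosk}
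\DeclareMathOperator{\hofiber}{hofiber}
\DeclareMathOperator{\tfib}{tfib}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{On the delooping of bimodule mapping spaces and of Budney's action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove the hypotheses from the relative delooping theorem of Ducoulombier, Turchin and Willwacher by computing the derived space of bimodule maps $\op P\to\op Q{\circ}X$ for arbitrary operads $\op P,\op Q$ and an arbitrary space $X$. We also prove that the operadic delooping of the Goodwillie--Weiss tower of framed disc embeddings can be made compatible with Budney's little cubes action, at every stage and in every codimension.
\end{abstract}

\maketitle

\section{Introduction}

Fix a map of operads in spaces $f\colon\op P\to\op Q$ and a family of further maps $\delta\colon X\to\Operad(\op P,\op Q)$. The spaces $(\op Q{\circ}X)(r)=\op Q(r)\times X^r$ form a $\op P$-bimodule, in which $f$ gives the left action and $\delta$ the right action (Example~\ref{ex:QX}). Ducoulombier, Turchin and Willwacher \cite[Theorem~4.1]{DTW} prove that the derived mapping spaces fit in a homotopy fiber sequence
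\begin{equation}\label{eq:old}
\Bimod^h_{\op P}(\op P,\op Q{\circ}X)\to X\to\Operad^h(\op P,\op Q).
\end{equation}
They assume that $\op P(0)=\op Q(0)=*$, that $\op P(1)$ and $\op Q(1)$ are contractible, and that $X$ is connected with a basepoint mapping to $f$.

Theorem~\ref{th:main} computes the first space with none of these assumptions. The answer involves the classifying space $|\op P|$ of the operad, which is $B\op P(1)$ when $\op P(0)=*$, and the $\infty$-category $\Alg_{\op P}(\op Q)$ of operad maps and natural transformations:
\begin{equation}\label{eq:main}
\Bimod^h_{\op P}(\op P,\op Q{\circ}X)\simeq\Map(|\op P|,X)\times_{\Alg_{\op P}(\op Q)}\Alg_{\op P}(\op Q)_{/f}.
\end{equation}
When the monoid $\op Q(1)$ is grouplike, this is a homotopy fiber sequence
\begin{equation}\label{eq:fib}
\Bimod^h_{\op P}(\op P,\op Q{\circ}X)\to\Map(|\op P|,X)\to\Operad^h(\op P,\op Q)\sslash\op Q(1).
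\end{equation}
In that case \eqref{eq:old} holds for all $X$ if and only if $|\op P|$ and $\op Q(1)$ are contractible (Corollary~\ref{c:sharp}).

The case $X=*$ was studied in \cite{DH,Tu,Duc,BDL}. The most general result for it is Hoang's fiber sequence $\Omega\Operad^h(\op P,\op Q)\to\Bimod^h_{\op P}(\op P,\op Q)\to\op Q(1)$, which also holds for enriched operads \cite{Ho}. Our proof regards bimodules as algebras in right modules, a point of view found in \cite{Rezk,Fr,KK}. The first application below is a special case of \eqref{eq:fib}. The other two use the same point of view together with a geometric construction.

\medskip

\noindent\textbf{Application 1: Framed operads.}
Let $\op D_m$ be the little $m$-discs operad and $\op D_m^\fr=\op D_m\rtimes\SO(m)$. Framed operads are excluded from \eqref{eq:old}, whereas \eqref{eq:fib} gives a fiber sequence
\[
\Bimod^h_{\op D_m^\fr}(\op D_m^\fr,\op D_n^\fr{\circ}X)\to\Map(B\SO(m),X)\to\Operad^h(\op D_m^\fr,\op D_n^\fr)\sslash\SO(n).
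\]

\noindent\textbf{Application 2: Budney's action on framed disc embeddings.}
Budney \cite{Bud} made the space $\Emb^\fr_\partial(D^m,D^n)$ into an $E_{m+1}$-algebra. By \cite{BW2,DT,DTW}, the $k$-th stage of its Goodwillie--Weiss tower is equivalent to $\Omega^{m+1}Y_k$, where
\begin{equation}\label{eq:Y}
Y_k=\Operad^h_{\le k}(\op D_m,\op D_n)\sslash\OO(n).
\end{equation}
(Using $\SO(n)$ instead replaces $Y_k$ by a double cover and does not affect $\Omega^{m+1}Y_k$.) Salvatore and Turchin \cite[Section~2.5]{ST} point out that these arguments do not respect Budney's action, and they ask whether the two structures are compatible. Theorem~\ref{th:knots} gives a positive answer. For all $1\le m\le n$ and $1\le k\le\infty$, the $k$-th Taylor approximation is modelled by a map of $E_{m+1}$-algebras
\begin{equation}\label{eq:budney}
\Emb^\fr_\partial(D^m,D^n)\longrightarrow\Omega^{m+1}Y_k.
\end{equation}
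This includes classical knots, $(m,n)=(1,3)$, and ambient dimension four. For $k=\infty$ and $n-m\ge3$ the map is an equivalence.

Several partial results were known. The \emph{smoothing theory} delooping is compatible with Budney's action for $n\ne4$, after restricting to invertible knots in codimension two \cite{ST}. For $n-m\geq3$ and $n\ge5$, the torus trick of \cite{BW3} identifies $\Operad^h(\op D_m,\op D_n)$ with the topological Stiefel manifold that appears there. These results do not concern the finite stages of the tower. For $m=1$, the map to the tower was known to be multiplicative \cite{BCKS}, and Koytcheff and Zhang \cite{KZ} constructed a cactus action on the tower for which it preserves the homology operations. Krannich and Kupers \cite{KK} deloop the tower of disc diffeomorphisms using Lurie's centralisers \cite[Section~5.3]{HA}. The idea of treating a knot as a central endomorphism of an $E_m$-algebra in right modules comes from these last two works. Here we implement it with an explicit action on boxes adapted to a grid.

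\medskip

\noindent\textbf{Application 3: The Swiss-Cheese action on disc embeddings.}
Framed embeddings act on unframed ones by composition. Let $\St_{m,n}=\OO(n)/\OO(n-m)$. Theorem~\ref{th:knots} extends \eqref{eq:budney} to a map of pairs
\begin{equation}\label{eq:pair}
\begin{pmatrix}\Emb^\fr_\partial(D^m,D^n)\\[2pt] \Emb_\partial(D^m,D^n)\end{pmatrix}
\longrightarrow
\begin{pmatrix}\Omega^{m+1}Y_k\\[2pt] \Omega^m\hofiber\bigl(\St_{m,n}\to\Operad^h_{\le k}(\op D_m,\op D_n)\bigr)\end{pmatrix}
\end{equation}
which respects the action of the one-dimensional Swiss-Cheese operad $\op{SC}_1$ together with the commuting $E_m$-action.

\medskip

The equivalences in this paper are constructed afresh, and we do not claim that they are homotopic to the explicit maps of \cite{BW2,DT,DTW}. We do not treat the Hatcher $\OO(m+1)$-action of \cite{ST}. For another recent approach to iterated delooping, see \cite{DL}.

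\section{The $\infty$-categories of operads and bimodules}\label{s:back}

This section fixes notation and states the comparison results that we use. Spaces are simplicial sets, a topological space being replaced by its singular complex. Limits, colimits and fibers are homotopy ones unless they are called strict. Operads are symmetric and have one colour unless we say otherwise. An operad is \emph{reduced} if its spaces of nullary operations are points.

\subsection{Operads and natural transformations}
Simplicial coloured operads, complete dendroidal Segal spaces and Lurie's $\infty$-operads have equivalent homotopy theories \cite{CM,CHH}. We write $\Alg_{\op P}(\op Q)$ for the $\infty$-category of $\op P$-algebras in $\op Q$. Its maximal subgroupoid $\Alg_{\op P}(\op Q)^\simeq$ is the space of maps of $\infty$-operads. For one-coloured operads, this space fibers over the space of colours $B\op Q(1)^\times$ with fiber $\Operad^h(\op P,\op Q)$ \cite[Theorem~1.3]{Ho}. Here $\op Q(1)^\times$ is the union of the invertible components, and it acts by conjugation. A natural transformation is invertible when its component in $\op Q(1)$ is. Therefore
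\begin{equation}\label{eq:quot}
\Alg_{\op P}(\op Q)\simeq\Operad^h(\op P,\op Q)\sslash\op Q(1)\qquad\text{if $\op Q(1)$ is grouplike.}
\end{equation}

\subsection{Right modules and bimodules}
Right $\op Q$-modules are presheaves on the monoidal envelope of $\op Q$. They form a presentably symmetric monoidal $\infty$-category $\RM_{\op Q}$, with
\[
(M\otimes N)(I)=\coprod_{I=I'\sqcup I''}M(I')\times N(I'').
\]
The representable presheaves are the modules $\op Q^{\otimes r}$, and $\Map(\op Q^{\otimes r},N)\simeq N(r)$. In particular, $\op Q$ is the full suboperad of $\RM_{\op Q}$ on the object $\op Q$.

A $\op P$-$\op Q$-bimodule is a $\op P$-algebra in right $\op Q$-modules \cite{Fr}. For $\Sigma$-cofibrant $\op P$, the rectification theorem of \cite{PS} says that the model category of such algebras presents $\Alg_{\op P}(\RM_{\op Q})$. Thus $\Bimod^h_{\op P}$ is the mapping space in $\Alg_{\op P}(\RM_{\op P})$. Write ${}_g\op Q$ for $\op Q$ with the left action given by $g$. Since $\op Q$ is a full suboperad of $\RM_{\op Q}$, the functor
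\begin{equation}\label{eq:yoneda}
\Alg_{\op P}(\op Q)\longrightarrow\Alg_{\op P}(\RM_{\op Q}),\qquad g\longmapsto{}_g\op Q,
\end{equation}
is fully faithful.

\begin{ex}\label{ex:QX}
Let $\delta\colon X\to\Operad(\op P,\op Q)$ be a map and $N$ a right $\op Q$-module. As in \cite{DTW}, the spaces $(N{\circ}X)(r)=N(r)\times X^r$ form a right $\op P$-module. For $p\in\op P(l)$, $l\ge0$, one sets
\[
(a;x_1,\dots,x_r)\circ_ip=\bigl(a\circ_i\delta_{x_i}(p);\,x_1,\dots,x_{i-1},\underbrace{x_i,\dots,x_i}_{l},x_{i+1},\dots,x_r\bigr).
\]
The functor $N\mapsto N{\circ}X$ preserves weak equivalences and is symmetric monoidal. It therefore sends $\op P$-$\op Q$-bimodules to $\op P$-bimodules. Given $f\colon\op P\to\op Q$, the bimodule $\op Q{\circ}X$ of the introduction is ${}_f\op Q{\circ}X$.
\end{ex}

\subsection{The classifying space of an operad}\label{ss:class}
For a space $X$, let $X^\sqcup$ be the $\infty$-operad whose dendroidal nerve is constant with value $X$. Its colours are the points of $X$, and an operation is a tuple of paths from the inputs to the output. It is the cocartesian operad on $X$ of \cite[Section~2.4.3]{HA}.

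\begin{defn}
The \emph{classifying space} of $\op P$ is the colimit of its dendroidal nerve over the opposite of the category of trees, as in \cite{ACM}:
\[
|\op P|=\colim_T\ \prod_{v\in V(T)}\op P(|v|).
\]
\end{defn}

The colimit is left adjoint to the constant diagram functor, and $\op P\times X^\sqcup$ is the colimit of the constant diagram with value $\op P$ indexed by $X$. Hence, for maps of $\infty$-operads,
\begin{equation}\label{eq:adj}
\Map(\op P,X^\sqcup)\simeq\Map(|\op P|,X),\qquad
\Map(\op P\times X^\sqcup,\op Q)\simeq\Map\bigl(X,\Alg_{\op P}(\op Q)^\simeq\bigr).
\end{equation}
In particular, $\delta$ determines a map $\hat\delta\colon\op P\times X^\sqcup\to\op Q$. For $s\colon|\op P|\to X$ we put
\[
\delta^s=\hat\delta\circ(\mathrm{id},s)\in\Alg_{\op P}(\op Q).
\]
If $s$ is constant with value $x$, then $\delta^s=\delta_x$.

If $\op P(0)\simeq*$, then operad maps $\op P\to X^\sqcup$ are the same as functors from the category of unary operations to $X$ \cite[Proposition~2.4.3.9]{HA}. In this case $|\op P|\simeq B\op P(1)$.

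\subsection{Truncated operads and bimodules}\label{ss:trunc}
Derived mapping spaces of reduced operads and bimodules are the same in the Reedy model categories used in \cite{DTW} and in the categories of all operads and bimodules \cite{FTW,DFT}.

We recall the coskeleton. Let $k\ge1$, and let $M$ be a reduced operad or a reduced bimodule. Composition with the nullary operation gives restriction maps, and we take the strict limit
\[
\cosk_kM(r)=\lim_{S\subset\{1,\dots,r\},\ |S|\le k}M(S).
\]
The restriction of a composite to at most $k$ inputs is a composite of restrictions to at most $k$ inputs. So $\cosk_kM$ is again an operad or a bimodule, and $\cosk_k$ is right adjoint to $k$-truncation. Its matching maps are those of $M$ in arities $\le k$ and are isomorphisms in higher arities. For Reedy fibrant $M$, the object $\cosk_kM$ is therefore Reedy fibrant and the limit above is a homotopy limit. It follows that
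\begin{equation}\label{eq:cosk}
\Operad^h_{\le k}(\op P,\op Q)\simeq\Operad^h(\op P,\cosk_k\op Q),\qquad
\Bimod^h_{\op P;\le k}(\op P,M)\simeq\Bimod^h_{\op P}(\op P,\cosk_kM),
\end{equation}
with fibrant replacements understood. We also have $\cosk_k(\op Q{\circ}X)=(\cosk_k\op Q){\circ}X$.

For reduced $\op Q$, the $k$-truncated right modules form a presentably symmetric monoidal $\infty$-category $\RM_{\op Q;\le k}$, with the same formula for $\otimes$, and truncation is symmetric monoidal; see \cite{KK}. In this category
\begin{equation}\label{eq:subsets}
\op Q^{\otimes r}\simeq\colim_{S\subset\{1,\dots,r\},\ |S|\le k}\op Q^{\otimes S}.
\end{equation}
Indeed, for $|I|\le k$ the space $\op Q^{\otimes r}(I)$ is a disjoint union indexed by the maps $u\colon I\to\{1,\dots,r\}$. The summand of $u$ lies in $\op Q^{\otimes S}(I)$ exactly when $S\supset u(I)$, and there is a smallest such $S$. The same argument applies to coloured operads.

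\begin{lemma}\label{l:end}
For reduced $\op Q$, the endomorphism operad of the object $\op Q$ of $\RM_{\op Q;\le k}$ is $\cosk_k\op Q$.
\end{lemma}

\begin{proof}
Replacing $\op Q$ by $\cosk_k\op Q$ changes neither the category nor the object. After this replacement, \eqref{eq:subsets} shows that the natural map from $\op Q$ to the endomorphism operad is an equivalence in each arity.
\end{proof}

\section{The homotopy fiber sequence for arbitrary operads}\label{s:main}

In this section $\op P$ is $\Sigma$-cofibrant and $\delta$ takes values in the strict mapping space $\Operad(\op P,\op Q)$. This is only a normalisation, obtained by replacing $\op P$ by a cofibrant operad and $\op Q$ by a fibrant one.

\begin{thm}\label{th:main}
For any operad map $f\colon\op P\to\op Q$, any space $X$ and any $\delta\colon X\to\Operad(\op P,\op Q)$, there is a homotopy pullback square
\[
\begin{tikzcd}[column sep=large]
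\Bimod^h_{\op P}(\op P,\op Q{\circ}X)\ar[r]\ar[d]&\Alg_{\op P}(\op Q)_{/f}\ar[d]\\
\Map(|\op P|,X)\ar[r,"s\,\mapsto\,\delta^s"]&\Alg_{\op P}(\op Q).
\end{tikzcd}
\]
If $\op Q(1)$ is grouplike, then \eqref{eq:fib} is a homotopy fiber sequence. If $\op P$ and $\op Q$ are reduced, the same statements hold for the $k$-truncated mapping spaces, $k\ge1$, with $\Alg_{\op P}(\cosk_k\op Q)$ in place of $\Alg_{\op P}(\op Q)$.
\end{thm}

The terminal right $\op Q$-module is a commutative algebra. Hence so is its image $X^\bullet=*{\circ}X$ in $\RM_{\op P}$, and the slice $\mathbf S=(\RM_{\op P})_{/X^\bullet}$ is presentably symmetric monoidal. Its $\op P$-algebras are the $\op P$-bimodules with a map to $X^\bullet$. Example~\ref{ex:QX} gives a symmetric monoidal functor
\[
R\colon\RM_{\op Q}\to\mathbf S,\qquad N\mapsto(N{\circ}X\to X^\bullet).
\]

\begin{proof}
We use Propositions~\ref{p:left} and~\ref{p:base} below. Consider the projection
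\[
\Bimod^h_{\op P}(\op P,\op Q{\circ}X)\longrightarrow\Bimod^h_{\op P}(\op P,X^\bullet).
\]
Its fiber over $s$ is the space of maps $(\op P,s)\to R({}_f\op Q)$ in $\Alg_{\op P}(\mathbf S)$. By Proposition~\ref{p:left}, this is the space of maps $L(\op P,s)\to{}_f\op Q$ in $\Alg_{\op P}(\RM_{\op Q})$. Proposition~\ref{p:base} identifies the base of the projection with $\Map(|\op P|,X)$ and $L(\op P,s)$ with ${}_{\delta^s}\op Q$. By \eqref{eq:yoneda}, the fiber is the space of maps $\delta^s\to f$ in $\Alg_{\op P}(\op Q)$. Each of these identifications is natural in $s$, which gives the pullback square.

If $\op Q(1)$ is grouplike, then $\Alg_{\op P}(\op Q)$ is the space \eqref{eq:quot} and its slice over $f$ is contractible. For the truncated statement, apply the result to $\cosk_k\op Q$ and use \eqref{eq:cosk}.
\end{proof}

\subsection{A left adjoint}
A point $x\in X$ gives a map of right modules $\op P\to X^\bullet$, $p\mapsto(x,\dots,x)$, and hence an object $\op P_x$ of $\mathbf S$. There is a map
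\[
u_x\colon\op P_x\to R(\op Q),\qquad p\mapsto(\delta_x(p);x,\dots,x).
\]

\begin{prop}\label{p:left}
The functor $R$ has a symmetric monoidal left adjoint $L$, and the adjunction lifts to $\op P$-algebras. The adjoint $L\op P_x\to\op Q$ of $u_x$ is an equivalence.
\end{prop}

\begin{proof}
For $\mathbf x\in X^r$, the object $\op P_{\mathbf x}=\op P_{x_1}\otimes\dots\otimes\op P_{x_r}$ corepresents the functor sending $M\in\mathbf S$ to the fiber of $M(r)\to X^r$ over $\mathbf x$. These objects generate $\mathbf S$ under colimits, and $\Map(\op P_{\mathbf x},RN)\simeq N(r)$. So $L$ exists and $L\op P_{\mathbf x}\simeq\op Q^{\otimes r}$. The unit $\op P_{\mathbf x}\to R(\op Q^{\otimes r})$ classifies the element $(1\otimes\dots\otimes1;\mathbf x)$, so it is $u_{x_1}\otimes\dots\otimes u_{x_r}$.

It follows that the canonical maps $L\one\to\one$ and $L(M\otimes M')\to LM\otimes LM'$ are equivalences when $M$ and $M'$ are generators. Both sides preserve colimits in each variable, so these maps are always equivalences. A left adjoint with this property is symmetric monoidal, and the adjunction lifts to algebras \cite[7.3.2.12 and 7.3.2.13]{HA}.
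\end{proof}

\subsection{The base of the fibration}

\begin{prop}\label{p:base}
There is an equivalence $\Bimod^h_{\op P}(\op P,X^\bullet)\simeq\Map(|\op P|,X)$ under which $L(\op P,s)\simeq{}_{\delta^s}\op Q$, naturally in $s$.
\end{prop}

\begin{proof}
Let $\op O\subset\mathbf S$ be the full suboperad on the objects $\op P_x$. Forgetting the map to $X^\bullet$ sends $\op O$ to the full suboperad $\op P\subset\RM_{\op P}$. A bimodule map $\op P\to X^\bullet$ is a lift of the algebra $\op P\subset\RM_{\op P}$ to $\mathbf S$, that is, a section of $\op O\to\op P$.

The maps $p\mapsto(x,\dots,x)$ are bimodule maps. They form a family of sections parametrised by $X$, which by \eqref{eq:adj} is a map $\op P\times X^\sqcup\to\op O$ over $\op P$. We claim that it is an equivalence. A lift to $\op O$ of a colour of $\op P$ is a map of right modules $\op P\to X^\bullet$, hence a point of $X$. A lift of an operation $\op P^{\otimes r}\to\op P$, together with its input colours, is the same as a lift of its output, since the inputs then map to $X^\bullet$ by composition. So on colours and on corollas both operads have fiber $X$ over $\op P$, and our map is the identity on these fibers. This proves the claim. The space of sections is therefore $\Map(\op P,X^\sqcup)\simeq\Map(|\op P|,X)$.

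The maps $u_x$ form a family of bimodule maps $\op P_x\to R({}_{\delta_x}\op Q)$ parametrised by $X$. By Proposition~\ref{p:left}, their adjoints form a family of equivalences of algebras $L\op P_x\simeq{}_{\delta_x}\op Q$. Under \eqref{eq:adj}, this says that the composite
\[
\op P\times X^\sqcup\simeq\op O\xrightarrow{\ L\ }\op Q\subset\RM_{\op Q}
\]
is $\hat\delta$. Precomposing with the section $(\mathrm{id},s)$ gives the last assertion.
\end{proof}

\subsection{The optimal hypotheses and the Swiss-Cheese action}
Constant maps $X\to\Map(|\op P|,X)$ and the functor $\Operad^h(\op P,\op Q)\to\Alg_{\op P}(\op Q)$ induce a comparison map
\[
\psi\colon\hofiber_f\bigl(X\to\Operad^h(\op P,\op Q)\bigr)\longrightarrow\Bimod^h_{\op P}(\op P,\op Q{\circ}X).
\]

\begin{cor}\label{c:sharp}
Suppose that $\op Q(1)$ is grouplike. Then $\psi$ is an equivalence for all $(X,\delta)$ if and only if $|\op P|$ and $\op Q(1)$ are contractible.
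\end{cor}

\begin{proof}
The condition is sufficient by \eqref{eq:fib}. Conversely, take $\delta$ constant at $f$. Then $\psi$ is the product of the maps $X\to\Map(|\op P|,X)$ and $\Omega_f\Operad^h(\op P,\op Q)\to\End(f)$, and the second is a map of nonempty spaces. So the first is an equivalence for every $X$, which forces $|\op P|\simeq*$. Now take $X=\Operad^h(\op P,\op Q)$ and $\delta=\mathrm{id}$. The source of $\psi$ is contractible, and by \eqref{eq:fib} its target is $\op Q(1)$.
\end{proof}

\begin{ex}
Let $\op P$ be the free operad on one binary operation with no symmetry. A map $\op P\to X^\sqcup$ is a point of $X$ with two loops, so $|\op P|\simeq S^1\vee S^1$. Thus \eqref{eq:old} can fail although $\op P(1)=*$. On the other hand, for reduced $\op P$ and contractible $\op Q(1)$ it holds as soon as $B\op P(1)$ is contractible, even if $\op P(1)$ is not.
\end{ex}

\begin{rem}
For $X=*$, the theorem identifies $\Bimod^h_{\op P}(\op P,\op Q)$ with the monoid $\End(f)\simeq\End({}_f\op Q)$. This monoid acts on ${}_f\op Q{\circ}X$. The proof is natural in ${}_f\op Q$, so \eqref{eq:main} is equivariant. Up to homotopy, an $\op{SC}_1$-algebra is a monoid with a left module, and we use the term in this sense. Thus \eqref{eq:main} extends to an equivalence of $\op{SC}_1$-algebras. For grouplike $\op Q(1)$, the action is that of the loop space of the base of \eqref{eq:fib} on its fiber.
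\end{rem}

\section{Delooping by means of grids}\label{s:grids}

We now prepare the proof of \eqref{eq:pair}. Fix $m\ge1$, and use the little cubes operad $\op C_m$ as the model of $E_m$.

\subsection{Grids and iterated loop spaces}
A \emph{grid} is a tuple $\sigma=(\sigma_1,\dots,\sigma_m)$ of nonempty finite subsets of $\Z$. Grids form a directed poset under inclusion. Let $\square_\sigma$ be the convex hull of $\sigma_1\times\dots\times\sigma_m$. A \emph{cell} of $\sigma$ is a product $\prod[a_i,b_i]$, where $a_i<b_i$ are consecutive elements of $\sigma_i$. Its \emph{core} is $\prod[a_i+\frac14,b_i-\frac14]$.

For a $\op C_m$-space $Z$, let $Z\langle\sigma\rangle$ be the product of copies of $Z$ indexed by the cells of $\sigma$. If $\tau\subset\sigma$, then the cores of $\sigma$ inside a cell of $\tau$ form a configuration of little cubes in the core of that cell. We multiply along these configurations and forget the cells outside $\square_\tau$. This makes $Z\langle-\rangle$ a contravariant diagram of pointed spaces.

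Let $\upsilon=(\{0,1\},\dots,\{0,1\})$ be the unit grid. For a contravariant diagram $F$ of pointed spaces, put
\[
\tfib F=\hofiber\Bigl(F(\upsilon)\to\lim_{\tau\subsetneq\upsilon}F(\tau)\Bigr).
\]
Proper subgrids of $\upsilon$ have no cells, so $\tfib Z\langle-\rangle=Z$. They form the face poset of $\partial[0,1]^m$, so the constant diagram $Y$ has $\tfib Y\simeq\Omega^mY$.

The next lemma is a form of Segal's iterated bar construction \cite{Seg}.

\begin{lemma}\label{l:grid}
Let $Z$ be a grouplike $\op C_m$-space and $Y$ a pointed space. The space of pointed maps $\alpha$ from $Z\langle-\rangle$ to the constant diagram $Y$ is equivalent to the space of $E_m$-maps $Z\to\Omega^mY$, naturally in $Z$ and $Y$. The $E_m$-map corresponding to $\alpha$ has underlying map $\tfib(\alpha)$.
\end{lemma}

\begin{proof}
By the recognition principle \cite{May}, \cite[Theorem~5.2.6.10]{HA}, we have naturally $Z\simeq\Omega^mW$ with $W$ pointed and $(m-1)$-connected, and $E_m$-maps $Z\to\Omega^mY$ correspond to pointed maps $W\to Y$. Now $(\Omega^mW)\langle\sigma\rangle$ is the space of maps $\square_\sigma\to W$ which are trivial outside the cores. This gives a map of diagrams
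\[
\epsilon\colon(\Omega^mW)\langle\sigma\rangle\longrightarrow\Map(\square_\sigma,W)\simeq W,
\]
and $\tfib(\epsilon)$ is the identity of $\Omega^mW$. It suffices to show that $\epsilon$ exhibits $W$ as the colimit. The poset of grids is weakly contractible, so basepoints do not affect this colimit.

Let $m=1$. The fiber of $\epsilon$ over the basepoint is $(\Omega W)^\sigma$, and the transition maps are projections. The colimit of these fibers is the join of infinitely many copies of $\Omega W$, which is contractible. Colimits of spaces commute with taking fibers over a fixed base, and $W$ is connected. This proves the case $m=1$.

For $m>1$, fix $\sigma'=(\sigma_1,\dots,\sigma_{m-1})$. Then $(\Omega^mW)\langle\sigma\rangle=(\Omega W')\langle\sigma_m\rangle$, where $W'=(\Omega^{m-1}W)\langle\sigma'\rangle$ is connected. The colimit over $\sigma_m$ is therefore $W'$, naturally in $\sigma'$. We conclude by induction on $m$.
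\end{proof}

\subsection{The operad of boxes adapted to a grid}
Let $\op B_\sigma$ be the set of open boxes $\prod(s_i,t_i)$ such that each of $s_i<t_i$ is at distance less than $\frac14$ from $\sigma_i$. Such a box either contains a given core or is disjoint from it. We regard $\op B_\sigma$ as a coloured operad with a unique operation $(U_1,\dots,U_r)\to U$ whenever the $U_j$ are pairwise disjoint and contained in $U$, $r\ge0$. There are inclusions $\op B_\tau\subset\op B_\sigma$ for $\tau\subset\sigma$, and compatible maps $\op B_\sigma\to\op C_m$.

Let $q_i\colon\R\to\R$ be a monotone piecewise linear surjection which collapses exactly the intervals $[a+\frac14,b-\frac14]$, for $a<b$ consecutive in $\sigma_i$. Put $q=\prod q_i$. The members of $\op B_\sigma$ are unions of fibers of $q$. Their images are open boxes and form a basis for the topology of an open box.

A $\op B_\sigma$-algebra is \emph{locally constant} if it inverts all unary operations.

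\begin{lemma}\label{l:loc}
For any symmetric monoidal $\infty$-category $\mathbf C$, restriction identifies $\Alg_{\op C_m}(\mathbf C)$ with the full subcategory of locally constant algebras in $\Alg_{\op B_\sigma}(\mathbf C)$.
\end{lemma}

We use Lurie's Seifert--van Kampen theorem \cite[Theorem~A.3.1]{HA}. It states that a topological space is the colimit of a diagram of open subsets if, for each point, the indices of the subsets containing that point form a weakly contractible category.

\begin{proof}
We follow the proof of \cite[Theorem~5.4.5.9]{HA}. By the approximation theorem \cite[Theorem~2.3.3.23]{HA}, it suffices to check two conditions. First, the poset $\op B_\sigma$ must be weakly contractible; this holds because it is directed. Second, for each $U$ and $r$, the nerve of the poset of operations $(U_1,\dots,U_r)\to U$ must map to $\op C_m(r)$ by an equivalence.

The maps $(1-t)\mathrm{id}+tq$ preserve boxes, inclusions and disjointness in $\op B_\sigma$. They deform the operad map $\op B_\sigma\to\op C_m$ to the one defined by the boxes $q(U)$, so we may use the latter. These boxes form a basis. Hence for each configuration of $r$ points in $q(U)$, the tuples with $q(U_j)$ containing the $j$-th point form a cofiltered poset. By the Seifert--van Kampen theorem, the configuration space of $q(U)$ is the colimit of the contractible spaces $\prod q(U_j)$. This is the second condition.
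\end{proof}

\subsection{The unit grid}\label{ss:unit}
Write $\op B=\op B_\upsilon$, and let $C=[\frac14,\frac34]^m$ be the core. A box of $\op B$ is \emph{inner} if it contains $C$, and \emph{outer} otherwise. The inner boxes form a cofiltered poset $\op I$. The outer boxes form the full suboperad $\op B^\circ=\bigcup_{\tau\subsetneq\upsilon}\op B_\tau$.

A tree decorated in $\op B^\circ$ is decorated in $\op B_\tau$ exactly when its root box belongs to $\op B_\tau$, and there is a smallest such $\tau$. So the dendroidal nerve of $\op B^\circ$ is the colimit of those of the $\op B_\tau$, and
\begin{equation}\label{eq:outer}
\Alg_{\op B^\circ}(\mathbf C)\simeq\lim_{\tau\subsetneq\upsilon}\Alg_{\op B_\tau}(\mathbf C).
\end{equation}

Now let $\mathbf C$ be presentably symmetric monoidal. Let $j\colon\op B'\to\op B$ be the suboperad obtained by discarding the operations with an inner output and at least one outer input. Any two inner boxes meet, so
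\[
\Alg_{\op B'}(\mathbf C)\simeq\Alg_{\op B^\circ}(\mathbf C)\times\Fun(\op I,\mathbf C_{\one/}).
\]
The restriction $j^*$ has a left adjoint $j_!$, given by operadic left Kan extension \cite[Section~3.1.3]{HA}. The algebra $j_!(E,H)$ agrees with $E$ on outer boxes. On an inner box $U$ it is
\begin{equation}\label{eq:free}
j_!(E,H)(U)\simeq\colim_{(O,U')}E(O)\otimes H(U').
\end{equation}
Here $O$ is a finite disjoint union of outer boxes in $U$, and $U'$ is either empty or an inner box in $U$ disjoint from $O$. The pairs are ordered by inclusion in each entry. The object $E(O)$ is the tensor product over the components of $O$, and $H(\emptyset)=\one$.

\begin{lemma}\label{l:colim}
Consider a cocone in $\Alg_{\op B}(\mathbf C)$ on a weakly contractible diagram. Suppose that it consists of equivalences at each outer box and is a colimit cocone at each inner box. Then it is a colimit cocone of algebras.
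\end{lemma}

\begin{proof}
Call a cocone of $\op B'$-algebras \emph{good} if it has these properties. A good cocone is a colimit cocone in $\Alg_{\op B'}(\mathbf C)$. By \eqref{eq:free}, the functor $j^*j_!$ preserves good cocones, since each term $E(O)\otimes H(U')$ gives either a constant cocone or a colimit cocone tensored with a fixed object. The functor $j^*$ is conservative and preserves sifted colimits, so it is monadic \cite[3.2.3.1 and 4.7.3.5]{HA}. Our cocone is thus the geometric realisation of its images under the functors $j_!(j^*j_!)^pj^*$, $p\ge0$. Each of these is a colimit cocone because $j_!$ preserves colimits.
\end{proof}

\section{The $E_{m+1}$-delooping of $\Emb^\fr_\partial(D^m,D^n)$}\label{s:knots}

Let $1\le m\le n$, and let $D$ be the closed unit disc of dimension $n-m$. Budney's model of $\Emb^\fr_\partial(D^m,D^n)$ is the monoid $\op K^\fr$ of self-embeddings of $\R^m\times D$ which are the identity outside $[0,1]^m\times D$ \cite{Bud}. As a model of $\Emb_\partial(D^m,D^n)$ we take the space $\op K$ of embeddings $\R^m\to\R^m\times\mathring D$ which equal $e\colon x\mapsto(x,0)$ outside $[0,1]^m$ and send $(0,1)^m$ into $(0,1)^m\times\mathring D$. The monoid $\op K^\fr$ acts on $\op K$ by composition, and $\op C_m$ acts on this pair by juxtaposition. Thus $(\op K^\fr,\op K)$ is an $E_m$-algebra in $\op{SC}_1$-algebras.

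In Budney's action, a configuration of little $(m+1)$-cubes rescales each embedding into the projection of its cube to $\R^m$ and composes the results in order of height. The suboperad $\op C_m$ therefore acts by juxtaposition, and the suboperad $\op C_1$ of the last coordinate acts by composition. By the additivity theorem $E_m\otimes E_1\simeq E_{m+1}$ \cite[Theorem~5.1.2.2]{HA}, Budney's $E_{m+1}$-algebra is the $E_m$-algebra in monoids $\op K^\fr$.

The standard inclusion $\op D_m\to\op D_n$ is fixed by $\OO(n-m)$. Its orbit is a map $\St_{m,n}\to\Operad^h_{\le k}(\op D_m,\op D_n)$, whose fiber we denote by $Z_k$. Dividing by $\OO(n)$ gives $Z_k\simeq\hofiber(B\OO(n-m)\to Y_k)$, with $Y_k$ as in \eqref{eq:Y}. In particular, $\Omega Y_k$ acts on $Z_k$.

\begin{thm}\label{th:knots}
For all $1\le m\le n$ and $1\le k\le\infty$, there are maps of $E_m$-algebras in $\op{SC}_1$-algebras
\[
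(\op K^\fr,\op K)\longrightarrow(\Omega^{m+1}Y_k,\ \Omega^mZ_k),
\]
compatible as $k$ varies, whose components are equivalent to the Goodwillie--Weiss maps $\op K^\fr\to T_k\op K^\fr$ and $\op K\to T_k\op K$. The first component is a map of $E_{m+1}$-algebras for Budney's action. For $k=\infty$ and $n-m\ge3$, both components are equivalences.
\end{thm}

\begin{proof}
Proposition~\ref{p:target} identifies the target, Proposition~\ref{p:map} constructs the map, and Proposition~\ref{p:taylor} identifies its components. All three constructions commute with the symmetric monoidal truncation functors, which gives the compatibility in $k$. The assertion about Budney's action follows by additivity. The last assertion is the convergence theorem for embedding calculus in codimension at least three \cite{GW,GK}.
\end{proof}

\subsection{The algebras attached to a disc}
Fix $k$. Following \cite{BW1,KK}, let $\RM$ be the $\infty$-category of presheaves on disjoint unions of at most $k$ copies of $\R^m$ and $\R^n$, with smooth embeddings as morphisms. These are the $k$-truncated right modules over the reduced coloured operad of embeddings of $\R^m$ and $\R^n$. The functor $y(M)=\Emb(-,M)$ takes disjoint unions of manifolds to tensor products in $\RM$.

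Let $\Delta$ be either $D$ or the point $0\in D$, with $\mathring\Delta=\{0\}$ in the second case. For open $V\subset\R^m$, put
\[
A^\Delta(V)=y(V\times\mathring\Delta).
\]
The value on the open unit cube is a $\op C_m$-algebra, again denoted by $A^\Delta$. Its restriction to $\op B_\sigma$ is the locally constant algebra $U\mapsto A^\Delta(U)$. The inclusion $e$ gives a map of algebras $A^0\to A^D$.

Let $\op Y$ be the space of $E_m$-algebras in $\RM$ whose underlying object is equivalent to $y(\R^n)$. Let $\op Y'$ be the space of such algebras equipped with an algebra map from $A^0$. We point these spaces by $A^D$ and $e$.

\begin{prop}\label{p:target}
The map $\op Y'\to\op Y$ is equivalent to $B\OO(n-m)\to Y_k$.
\end{prop}

\begin{proof}
Let $\op Q_d$ be the endomorphism operad of $y(\R^d)$, so that $\op Y=\Alg_{E_m}(\op Q_n)^\simeq$. By \eqref{eq:subsets}, restricting presheaves to $n$-dimensional discs does not change $\op Q_n$. The operad of embeddings of $\R^n$ is equivalent to $\op D_n\rtimes\OO(n)$, so Lemma~\ref{l:end} gives $\op Q_n\simeq\cosk_k(\op D_n\rtimes\OO(n))$. By \eqref{eq:quot} and \eqref{eq:cosk},
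\[
\op Y\simeq\Operad^h_{\le k}(\op D_m,\op D_n\rtimes\OO(n))\sslash\OO(n).
\]
The inclusion $\op D_n\subset\op D_n\rtimes\OO(n)$ is equivariant for the conjugation action. It is the pullback of $\Com\to\Com\rtimes\OO(n)\simeq B\OO(n)^\sqcup$. The last operad is its own $k$-coskeleton, and the space of maps of one-coloured operads from $\op D_m$ to it is $\Map_*(|\op D_m|,B\OO(n))\simeq*$. Hence $\op Y\simeq Y_k$. Under this equivalence $A^D$, with its action of $\OO(n-m)$ on $D$, corresponds to the standard inclusion.

This action fixes $e$, so it gives a map $B\OO(n-m)\to\op Y'$ over $Y_k$. It remains to show that this map is an equivalence. Let $\op E$ be the endomorphism operad of $e\colon y(\R^m)\to y(\R^n)$ in the arrow category of $\RM$. Every embedding $\R^m\to\R^n$ is equivalent to $e$ as an arrow. So $\op Y'$ is the space of lifts of $A^0\colon E_m\to\op Q_m$ along the source map $\op E\to\op Q_m$.

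Put $M(r)=\Map(y(\R^m)^{\otimes r},y(\R^n))$, so that $\op E(r)=\op Q_m(r)\times_{M(r)}\op Q_n(r)$. We have
\[
\op Q_n(r)\simeq M(r)\times_{M(1)^r}\op Q_n(1)^r.
\]
For $r\le k$, this says that a configuration of points with $n$-frames is a configuration with $m$-frames together with a completion of each frame. For $r>k$, it follows from \eqref{eq:subsets} by passing to the limit. Consequently $\op E(r)\simeq\op Q_m(r)\times_{\op Q_m(1)^r}\op E(1)^r$. In other words, $\op E\to\op Q_m$ is pulled back from $B\op E(1)^\sqcup\to B\op Q_m(1)^\sqcup$ along the map provided by Section~\ref{ss:class}. Here $\op E(1)\simeq\OO(m)\times\OO(n-m)$ and $\op Q_m(1)\simeq\OO(m)$. Since $|E_m|\simeq*$, passing to the underlying arrow identifies $\op Y'$ with the fiber of $B\op E(1)\to B\op Q_m(1)$. This fiber is $B\OO(n-m)$, and the resulting equivalence is inverse to the map above.
\end{proof}

\subsection{The map of Swiss-Cheese algebras}
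We use the notation of Section~\ref{ss:unit}, and from now on we rescale $\op K^\fr$ and $\op K$ to have support in the core $C$. Let $V\subset\R^m$ be an open set containing $\R^m\setminus\mathring C$. Define $F^\Delta(V)$ to be the space of embeddings $V\times\Delta\to\R^m\times D$ which are standard outside $C\times\Delta$ and send $(V\cap\mathring C)\times\mathring\Delta$ into $\mathring C\times\mathring D$. Thus $F^D(\R^m)=\op K^\fr$ and $F^0(\R^m)=\op K$.

The rule $A^\Delta_V(U)=A^\Delta(U\cap V)$ defines a $\op B$-algebra, which equals $A^\Delta$ on outer boxes. Put
\[
G^\Delta(V)=\hofiber\Bigl(\Map_{\Alg_{\op B}(\RM)}(A_V^\Delta,A^D)\to\Map_{\Alg_{\op B^\circ}(\RM)}(A^\Delta,A^D)\Bigr),
\]
where the fiber is taken over the standard inclusion. An element of $F^\Delta(V)$ sends $(U\cap V)\times\mathring\Delta$ into $U\times\mathring D$ for every $U\in\op B$, and it is standard over outer boxes. Restriction to boxes therefore defines a natural transformation $\rho\colon F^\Delta\to G^\Delta$.

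\begin{prop}\label{p:map}
There is a map of $E_m$-algebras in $\op{SC}_1$-algebras
\[
(\op K^\fr,\op K)\longrightarrow\bigl(\Omega^{m+1}\op Y,\ \Omega^m\hofiber(\op Y'\to\op Y)\bigr)
\]
whose components are equivalent to the maps $\rho\colon F^\Delta(\R^m)\to G^\Delta(\R^m)$ for $\Delta=D$ and $\Delta=0$.
\end{prop}

\begin{proof}
Bar constructions preserve products, so $B\op K^\fr$ and $\op K\sslash\op K^\fr$ are $\op C_m$-spaces. The first is connected. We check that the second is grouplike. Its monoid of components is a quotient of $\pi_0\op K$. A knot whose normal bundle is trivial relative to the boundary is isotopic to $\phi\circ e$ for some $\phi\in\op K^\fr$, so it represents the unit in this quotient. Conjugating a knot by a reflection of the cube inverts the class of its normal bundle in $\pi_mB\OO(n-m)$. Hence the reflected knot is an inverse in the quotient.

For a grid $\sigma$, we view the elements of $\op K^\fr\langle\sigma\rangle$ and $\op K\langle\sigma\rangle$ as embeddings supported in the cores of $\sigma$. Each box $U\in\op B_\sigma$ contains or misses each core. So the monoid $\op K^\fr\langle\sigma\rangle$ acts strictly on the $\op B_\sigma$-algebra of manifolds $U\mapsto U\times\mathring D$. Likewise $\op K\langle\sigma\rangle$ is a space of strict algebra maps from $U\mapsto U$ to this algebra, compatibly with the action. The monoid acts by isotopy equivalences: each of its elements is the identity over a small box $U'\subset U$ missing the cores, and the inclusion of $U'$ in $U$ is an isotopy equivalence.

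Define $\op Y(\sigma)$ and $\op Y'(\sigma)$ in the same way as $\op Y$ and $\op Y'$, using locally constant $\op B_\sigma$-algebras. Applying $y$ and passing to bar constructions gives a commutative square of pointed spaces
\[
\begin{tikzcd}
(\op K\sslash\op K^\fr)\langle\sigma\rangle\ar[r]\ar[d]&\op Y'(\sigma)\ar[d]\\
(B\op K^\fr)\langle\sigma\rangle\ar[r]&\op Y(\sigma).
\end{tikzcd}
\]
It is natural in $\sigma$. Indeed, for $\tau\subset\sigma$ the structure maps on the left only forget the parts of an embedding supported outside $\square_\tau$, and the boxes of $\op B_\tau$ do not meet those parts.

By Lemma~\ref{l:loc}, the right column is the constant diagram $\op Y'\to\op Y$. Lemma~\ref{l:grid} turns the square into a map of arrows of $E_m$-spaces, from $\op K\sslash\op K^\fr\to B\op K^\fr$ to $\Omega^m\op Y'\to\Omega^m\op Y$. Apply the product-preserving functor which sends an arrow of pointed spaces $Z'\to Z$ to the $\op{SC}_1$-algebra $(\Omega Z,\hofiber(Z'\to Z))$. Then precompose with the natural map
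\[
(\op K^\fr,\op K)\longrightarrow\bigl(\Omega B\op K^\fr,\ \hofiber(\op K\sslash\op K^\fr\to B\op K^\fr)\bigr).
\]
This defines the required map.

By the last assertion of Lemma~\ref{l:grid}, its components are obtained by applying $\tfib$ to the action maps
\[
\op K^\fr\langle\tau\rangle\to\mathrm{Aut}_{\Alg_{\op B_\tau}(\RM)}(A^D),\qquad
\op K\langle\tau\rangle\to\Map_{\Alg_{\op B_\tau}(\RM)}(A^0,A^D).
\]
By \eqref{eq:outer}, the second gives $\rho$ for $\Delta=0$. The first gives $\rho$ for $\Delta=D$, with its target restricted to the invertible elements of $G^D(\R^m)$. But every element of $G^D(\R^m)$ is invertible: it is the identity on outer boxes, each inner box contains an outer one, and $A^D$ is locally constant.
\end{proof}

\subsection{The comparison with the Taylor tower}
Let $\op O_k$ be the poset of open sets $V=V_\infty\sqcup W$ of the following form. The set $V_\infty$ is the union of $\R^m\setminus C$ and an open collar of $\partial C$ in $C$. The set $W\subset\mathring C$ is a finite disjoint union of at most $k$ open discs. By definition \cite{We}, the $k$-th Taylor approximation is the map
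\[
F^\Delta(\R^m)\longrightarrow T_kF^\Delta(\R^m)=\lim_{V\in\op O_k}F^\Delta(V).
\]
We need the following standard descent property; compare \cite{BW1,KK}.

\begin{lemma}\label{l:descent}
Let $(V_\alpha)$ be a diagram of open subsets of an open set $V\subset\R^m$, indexed by a poset. Suppose that for each finite $S\subset V$ with $|S|\le k$, the poset $\{\alpha:S\subset V_\alpha\}$ is weakly contractible. Then $\colim_\alpha A^\Delta(V_\alpha)\simeq A^\Delta(V)$.
\end{lemma}

\begin{proof}
Evaluate on a union of $r\le k$ discs. Up to natural equivalence, $A^\Delta(V)$ becomes the space of configurations of $r$ points in $V\times\mathring\Delta$ with frames of the corresponding dimensions. The $A^\Delta(V_\alpha)$ become open subsets of this space. A configuration belongs to the subset indexed by $\alpha$ exactly when its projection to $V$ lies in $V_\alpha$. The Seifert--van Kampen theorem applies.
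\end{proof}

\begin{prop}\label{p:taylor}
The map $\rho\colon F^\Delta(\R^m)\to G^\Delta(\R^m)$ is equivalent to the $k$-th Taylor approximation.
\end{prop}

\begin{proof}
Consider the square
\[
\begin{tikzcd}
F^\Delta(\R^m)\ar[r,"\rho"]\ar[d]&G^\Delta(\R^m)\ar[d]\\
\lim_{V\in\op O_k}F^\Delta(V)\ar[r,"\rho"]&\lim_{V\in\op O_k}G^\Delta(V).
\end{tikzcd}
\]
We show that the right and bottom arrows are equivalences.

Let $S\subset\R^m$ be a finite set of at most $k$ points. The members of $\op O_k$ containing $S$ form a cofiltered poset, as one sees by taking thin collars and small discs around the points of $S\cap\mathring C$. In particular, $\op O_k$ is weakly contractible. By Lemma~\ref{l:descent}, the cocone $A_V^\Delta\to A^\Delta$, $V\in\op O_k$, is a colimit cocone at every inner box. It is constant on outer boxes. By Lemma~\ref{l:colim} it is a colimit cocone of $\op B$-algebras. Thus the right arrow is an equivalence.

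Now fix $V=V_\infty\sqcup W\in\op O_k$. The inclusions $W\subset U\cap V$, for $U$ inner, induce a map
\begin{equation}\label{eq:freeV}
j_!\bigl(A^\Delta|_{\op B^\circ},\,A^\Delta(W)\bigr)\longrightarrow A_V^\Delta,
\end{equation}
where $A^\Delta(W)$ is regarded as a constant functor on $\op I$. We claim that it is an equivalence. This is clear on outer boxes. At an inner box $U$, formula \eqref{eq:free} expresses the source as the colimit of $A^\Delta$ over the diagram of open sets
\[
(O,U')\longmapsto\begin{cases}O\sqcup W&\text{if }U'\ne\emptyset,\\ O&\text{if }U'=\emptyset.\end{cases}
\]
Let $S$ be a finite subset of $(U\setminus C)\sqcup W$. The pairs whose open set contains $S$ form a cofiltered poset. To see this, recall that the images of the boxes under the collapse $q$ form a basis and that $q(C)$ is a point. We may take $q(O)$ to consist of arbitrarily small boxes around the points of $q(S\setminus W)$. We may take $q(U')$ to be an arbitrarily small box around $q(C)$, or take $U'=\emptyset$ if $S\cap W=\emptyset$. By Lemma~\ref{l:descent}, the colimit is $A^\Delta((U\setminus C)\sqcup W)$. The inclusion $(U\setminus C)\sqcup W\subset U\cap V$ is an isotopy equivalence, which proves the claim.

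By \eqref{eq:freeV} and adjunction,
\[
G^\Delta(V)\simeq\lim_{U\in\op I}\Map_{\RM_{\one/}}\bigl(A^\Delta(W),A^D(U)\bigr)
\simeq\lim_{U\in\op I}\Emb(W\times\mathring\Delta,\,U\times\mathring D).
\]
The second equivalence holds because $\Map(\one,A^D(U))\simeq*$ and $A^\Delta(W)$ is representable, $W$ having at most $k$ components. Under this identification, $\rho$ restricts an embedding to $W\times\mathring\Delta$. For each $U$, the restriction
\[
F^\Delta(V)\longrightarrow\Emb(W\times\mathring\Delta,\,U\times\mathring D)
\]
is an equivalence. Indeed, the collar can be shrunk into the boundary, and both sides are then equivalent to the space of framed configurations of the centres of $W$ in an open $n$-disc. Since $\op I$ is weakly contractible, $\rho\colon F^\Delta(V)\to G^\Delta(V)$ is an equivalence. Hence so is the bottom arrow.
\end{proof}

\begin{rem}
For $k=1$ we have $Y_1\simeq B\OO(n)$, and $\op K^\fr\to\Omega^{m+1}Y_1$ models the derivative map. Its fiber is therefore an $E_{m+1}$-algebra model of the space $\overline{\Emb}_\partial(D^m,D^n)$ of embeddings modulo immersions. Taking fibers over the first stage in Theorem~\ref{th:knots} gives $E_{m+1}$-maps from this model to $\Omega^{m+1}\Operad^h_{\le k}(\op D_m,\op D_n)$. They are equivalences for $k=\infty$ and $n-m\ge3$.
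\end{rem}

\end{document}
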